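\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kcb}{K_{\rm cb}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The spectral constant of the numerical annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K(R)$ be the smallest constant such that the annulus $\{1/R\le|z|\le R\}$ is a $K(R)$-spectral set for every invertible Hilbert space operator $A$ whose numerical radii satisfy $w(A)\le R$ and $w(A^{-1})\le R$. For all sufficiently large $R$ this constant is determined exactly. It equals the value $\kappa(R)=4-\frac12R^{-4}-\frac{11}{64}R^{-8}+O(R^{-12})$ of an explicit maximization problem over scalar sequences. For thin annuli it is shown that $K(1{+}\varepsilon)=2+2(8\varepsilon)^{1/4}+O(\varepsilon^{1/3})$, and that the same formula holds for matrix-valued functions. Weighted cyclic shifts give $K(R)\ge\kappa(R)$ for every $R>1$.
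\end{abstract}

\section{Introduction and statement of the results}

Throughout, $A$ is a bounded invertible operator on a complex Hilbert space $H$, and $w(A)$, the supremum of $|\langle Ah,h\rangle|$ over unit vectors $h$, is its numerical radius. For $R\ge1$ consider the conditions
\begin{equation}\label{na}
w(A)\le R,\qquad w(A^{-1})\le R .
\end{equation}
They place the spectrum of $A$ in the annulus $\mathcal A_R=\{z\,;1/R\le|z|\le R\}$. For $R=1$ they force $A$ to be unitary, by a theorem of Stampfli \cite{St}. For $R=1{+}\varepsilon$, Badea and Crouzeix \cite{BC} proved that $A$ is within $(8\varepsilon)^{1/4}+O(\varepsilon^{1/2})$ of a unitary operator, and that the exponent $1/4$ is sharp.

The question behind this estimate is how well \eqref{na} controls all functions of $A$. Let $K(R)$ be the least constant such that
\begin{equation*}
\|f(A)\|\le K(R)\max_{\mathcal A_R}|f|
\end{equation*}
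for all $A$ satisfying \eqref{na} and all rational $f$ without poles in $\mathcal A_R$. Let $\Kcb(R)$ be the corresponding constant for matrix-valued functions of all sizes. This is the problem of the \emph{numerical annulus}. It was studied by Crouzeix \cite{Cr12}. Crouzeix and Greenbaum \cite{CG} obtained the bound $K(R)\le3+\sqrt{10}$, independent of $R$; for later estimates see \cite{Cr25,CG26}.

When the numerical radii in \eqref{na} are replaced by norms, one obtains the \emph{quantum annulus} of Shields \cite{Sh}. Its constant is now known to be $2$ for every $R>1$. The lower bound is due to Tsikalas \cite{Ts}, the scalar upper bound to Jin \cite{Jin} and to Lorist and Schwenninger \cite{LS}, and the matrix-valued one to Putinar and Tsikalas \cite{PT}. As far as we know, $K(R)$ had not been determined for any $R>1$, and neither had its limit as $R\to1$.\medskip

The answer involves the following quantity. Call two finitely supported sequences $(s_k)_{k\ge0}$, $(t_k)_{k\ge0}$ in $(-1,1)$ \emph{admissible} if
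\begin{equation}\label{adm}
s_0=t_0,\qquad(1+s_k)(1-s_{k+1})(1-t_k)(1+t_{k+1})\ge R^{-4}\quad(k\ge0),
\end{equation}
and put
\begin{equation}\label{kappa}
\kappa(R)=\sup\Big\{2(1+s_0)\prod_{k\ge1}(1-s_k^2)\,;\ (s_k),(t_k)\text{ admissible}\Big\}.
\end{equation}
On taking logarithms this becomes the maximization of a concave function over a convex set. Our first result gives the exact constant for wide annuli.

\begin{theorem}\label{thm:1}
There is $R_0>1$ such that $K(R)=\kappa(R)$ for every $R\ge R_0$.
\end{theorem}

The proof also shows that $\kappa(R)$ is obtained by solving the algebraic recursion \eqref{st1}--\eqref{st2} below, which gives the following expansion.

\begin{corollary}\label{cor:1}
As $R\to\infty$,
$$K(R)=4-\tfrac12R^{-4}-\tfrac{11}{64}R^{-8}+O(R^{-12}).$$
\end{corollary}

Our second result concerns the regime of \cite{BC}, where $A$ is close to a unitary operator.

\begin{theorem}\label{thm:2}
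As $\varepsilon\to0^+$, both $K(1{+}\varepsilon)$ and $\Kcb(1{+}\varepsilon)$ are equal to
$$2+2\,(8\varepsilon)^{1/4}+O(\varepsilon^{1/3}).$$
\end{theorem}

Thus $K$ jumps from Stampfli's value $K(1)=1$ to the constant $2$ of the quantum annulus, and then grows with the exponent found in \cite{BC}. By Paulsen's theorem \cite{Pa}, $\Kcb(R)$ is also the best bound for the condition number needed to make $A$ similar to an operator having $\mathcal A_R$ as a complete spectral set.

The lower bounds in both theorems come from one family of matrices, which is available for every $R$.

\begin{theorem}\label{thm:3}
For every $R>1$,
$$2+2\,(1-R^{-4})^{1/4}\le\kappa(R)\le K(R)\le \Kcb(R)\le4 .$$
Moreover $\kappa(1{+}\varepsilon)\ge2+2(8\varepsilon)^{1/4}-O(\varepsilon^{1/2}\log\frac1\varepsilon)$ as $\varepsilon\to0^+$.
\end{theorem}

For instance, $K(R)>3$ as soon as $R\ge1.017$. We expect that $K(R)=\Kcb(R)=\kappa(R)$ for all $R>1$, but we have not proved this. Theorem~\ref{thm:1} concerns scalar functions only, and we have not computed a value of $R_0$.\medskip

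Section 2 collects the tools common to the upper bounds. Theorem~\ref{thm:1} and its corollary are proved in Section 3, and the upper bound of Theorem~\ref{thm:2} in Section 4. Section 5 contains the examples, and is independent of Sections 2--4.

We owe several ideas to earlier work. The comparison of Hilbert--Schmidt norms in Lemma~\ref{lem:dual}, followed by a Cauchy--Schwarz inequality, is the mechanism of OpenAI's direct proof of the complete Crouzeix conjecture \cite{OAI}, in the form given to it by Putinar and Tsikalas \cite{PT}. The bound $\Kcb\le4$ is a routine application of it, for which we claim no novelty. Lemma~\ref{lem:ando} is Ando's factorization \cite{An}. The orthogonality of extremal vectors comes from \cite{CGL}, and our examples refine the weighted shifts of \cite{Ts}. The mechanism of \cite{OAI,PT} treats each boundary circle separately. What is added here is the interaction between the two conditions in \eqref{na}, which is responsible for the dependence on $R$.

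\section{Common tools and the bound $\Kcb\le4$}

We write $a\lesssim b$ or $a=O(b)$ when the implied constant is absolute. Integrals in $\zeta$ are over the unit circle, with normalized measure, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Put
\begin{equation*}
q=R^{-2},\qquad Q=q^2,\qquad T=A/R,\qquad S=A^{-1}/R,\qquad\text{so that }TS=q .
\end{equation*}
We call $A$ \emph{strict} if $w(T)<1$ and $w(S)<1$. An operator satisfying \eqref{na} is strict for every $R'>R$. All our upper bounds are right-continuous in $R$ (for $\kappa$, see Lemma~\ref{lem:trunc}), so we may assume that $A$ is strict. Then $F(A)$ is defined for every bounded holomorphic matrix function $F$ on the interior of $\mathcal A_R$. Replacing $A$ by an ultrapower changes neither numerical radii nor the norms $\|F(A)\|$. We may therefore also assume that the operator whose norm is being estimated attains it.

\begin{lemma}\label{lem:ando}
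There is a self-adjoint $X$ with $\|X\|<1$ such that
\begin{equation}\label{ric}
T^*(1-X)^{-1}T=1+X,\qquad T(1+X)^{-1}T^*=1-X .
\end{equation}
\end{lemma}

\begin{proof}
The tridiagonal Toeplitz operator on $\ell^2(\mathbb N;H)$ with diagonals $-T^*,2,-T$ is bounded below by $2-2w(T)>0$. Its Schur complement $Z$ on the first coordinate is positive and invertible, and $Z=2-TZ^{-1}T^*$. Take $X=Z-1$. As $T$ is invertible, so is $1-X$, and the two identities are equivalent.
\end{proof}

Note that $-X$ plays the same role for $T^*$. Put $C=(1-X)^{1/2}$, $C_*=(1+X)^{1/2}$ and, for $|\zeta|=1$,
\begin{align*}
V(\zeta)&=(C-\zeta C^{-1}T)(1-\zeta T)^{-1}=C+\sum_{n\ge1}\zeta^nV_n,\qquad V_n=-XC^{-1}T^n,\\
V_*(\zeta)&=(C_*-\bar\zeta C_*^{-1}T^*)(1-\bar\zeta T^*)^{-1}.
\end{align*}
By \eqref{ric}, the first factor in each product has squared modulus $2-\zeta T-\bar\zeta T^*$. Hence
\begin{equation}\label{VV}
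V^*V=V_*^*V_*=(1-\zeta T)^{-1}+(1-\bar\zeta T^*)^{-1}=\sum_{n\in\Z}\zeta^nT^{(n)},
\end{equation}
where $T^{(0)}=2$, and $T^{(n)}=T^n$, $T^{(-n)}=T^{*n}$ for $n\ge1$. In particular $\|T^n\|\le2$. Also $\|C^{-1}T\|\le\sqrt2$, so $\|V_n\|\lesssim1$.

We identify $x\in H\otimes\C^m$ with an operator $\C^m\to H$, so that $y^*Bx$ is an $m\times m$ matrix when $B$ is an operator on $H$. Put $A_k=T^k$ and $A_{-k}=S^k$ for $k\ge0$. For a sequence of matrices $r=(r_k)_{k\in\Z}$, put
\begin{equation*}
\|r\|_\pi^2=\sum_{k\in\Z}\pi_k\|r_k\|_2^2,\qquad \pi_k=\frac1{1+Q^{|k|}}.
\end{equation*}

\begin{lemma}\label{lem:dual}
Let $P,P_*$ be positive invertible operators on $H$, and let $F$ be an $m\times m$ matrix function with $\sup\|F\|\le1$. Assume that $F(A)x=KP_*y$ and $F(A)^*y=KPx$, with $K>0$. Then the sequences
$$p_k=x^*PA_kx,\qquad p'_k=y^*A_kP_*y,\qquad r_k=y^*A_kx$$
satisfy $K\|p\|_\pi\le\|r\|_\pi$ and $K\|p'\|_\pi\le\|r\|_\pi$.
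\end{lemma}

\begin{proof}
For $\Gamma(z)=\sum_kR^{-|k|}z^k\Gamma_k$ consider the Hardy norm
$$\|\Gamma\|^2=\int\big(\|\Gamma(R\zeta)\|_2^2+\|\Gamma(\zeta/R)\|_2^2\big)=\sum_k\pi_k^{-1}\|\Gamma_k\|_2^2 .$$
Multiplication by $F$, on either side, is a contraction for this norm. The functionals $\langle\Gamma(A)x,Px\rangle$, $\langle\Gamma(A)P_*y,y\rangle$ and $\langle\Gamma(A)x,y\rangle$ have norms $\|p\|_\pi$, $\|p'\|_\pi$ and $\|r\|_\pi$. The third one, evaluated at $F\Gamma$ or at $\Gamma F$, is $K$ times the first or the second, respectively.
\end{proof}

To obtain $\Kcb\le4$, take $P=P_*=1$, $K=\|F(A)\|$, and corresponding singular vectors $x,y$. By \eqref{VV},
$$\sum_{n\in\Z}\|y^*T^{(n)}x\|_2^2=\int\tr(Vxx^*V^*\,Vyy^*V^*).$$
The Cauchy--Schwarz inequality bounds this by the geometric mean of $4\|p_0\|_2^2+2\sum_{n\ge1}\|p_n\|_2^2$ and the same expression in $p'$. Adding the corresponding inequality for $S$ gives $\|r\|_\pi^2\le16\|p\|_\pi\|p'\|_\pi\le16K^{-2}\|r\|_\pi^2$. As $p_0\ne0$, we have $r\ne0$, and so $K\le4$.

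\section{Proof of Theorem \ref{thm:1} about wide annuli}

In this section $q$ is smaller than a suitable absolute constant. We modify the functions $Vx$ and $Vy$ so that the Cauchy--Schwarz inequality above becomes an equality for the extremal weighted shift. This creates errors, and we show that they are smaller than the amount by which the inequality fails to be an equality.\medskip

\noindent{\bf The extremal sequences.} Consider the system, with $s_0=t_0$,
\begin{align}
&(1+s_k)(1-s_{k+1})(1-t_k)(1+t_{k+1})=Q&&(k\ge0),\label{st1}\\
&s_k=-t_k\prod_{j=0}^{k-1}\frac{Q}{(1+s_j)^2(1+t_{j+1})^2}&&(k\ge1).\label{st2}
\end{align}
Solve \eqref{st1} for $t_k$. The right-hand sides then define, for $Q\le1/10$, a continuous self-map of the compact convex set
\begin{equation*}
1-Q\le t_k\le1\quad(k\ge0),\qquad-\tfrac13(Q/3)^k\le s_k\le0\quad(k\ge1).
\end{equation*}
Indeed, the first factor in \eqref{st2} is at most $Q/9$ and the others are at most $Q/3$. By the Schauder--Tychonoff theorem the system has a solution in this set, which we fix. The map $t\mapsto1-Q/(1+t)$ is a strict contraction of $[1-Q,1]$, so \eqref{st1} gives $t_k\to\sqrt{1-Q}$. By Lemma~\ref{lem:trunc},
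\begin{equation*}
\kappa_*:=2(1+s_0)\prod_{k\ge1}(1-s_k^2)\le\kappa(R).
\end{equation*}
We shall prove that $\|f(A)\|\le\kappa_*\sup|f|$ for all strict $A$. The examples of Section 5 are strict, so this gives $\kappa_*=\kappa(R)$ and Theorem~\ref{thm:1}. Corollary~\ref{cor:1} follows as well, since the system yields
$$s_1=-\tfrac Q{16}+O(Q^2),\qquad t_1=1-\tfrac Q2+O(Q^2),\qquad s_0=1-\tfrac Q4-\tfrac{5Q^2}{64}+O(Q^3).$$

Extend $s$ to $\Z$ by $s_{-k}=t_k$. For $k\in\Z$ define
\begin{equation*}
v_k=\prod_{j>k}(1-s_j),\qquad g_0=1,\qquad g_{k+1}=(1+s_k)(1-s_{k+1})\,g_k .
\end{equation*}
Equations \eqref{st1} and \eqref{st2} give
\begin{equation}\label{cancel}
g_{-k}=Q^{-k}g_k,\qquad v_{-k}^2\,t_k=-Q^kv_k^2\,s_k\qquad(k\ge1).
\end{equation}
Now sum over $\Z$ the identity $2v_k^2s_kg_k=v_k^2(1+s_k)g_k-v_{k-1}^2(1+s_{k-1})g_{k-1}$. On the left the terms $k$ and $-k$ cancel, and the right side telescopes to $\kappa_*/2$. Thus
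\begin{equation}\label{kstar}
\kappa_*=4v_0^2s_0 .
\end{equation}
Put $a_0=v_0$, and $a_k=v_k-v_{k-1}=v_ks_k$ for $k\ge1$. Then $\sum_{k\ge0}a_k=1$, $v_0=1+O(Q)$, and
\begin{equation*}
-\tfrac{v_0}3(Q/3)^k\le a_k\le0,\qquad 1\le g_k\le3,\qquad 0<v_{-k}\le v_0Q^k\qquad(k\ge1).
\end{equation*}

\noindent{\bf The extremal vectors.} By Montel's theorem, some $f$ with $\sup|f|\le1$ maximizes $K=\|f(A)\|$. We may assume $K\ge\kappa_*$. Let $x,y$ be unit vectors with $f(A)x=Ky$ and $f(A)^*y=Kx$. Use the notation of Lemma~\ref{lem:dual} with $P=P_*=1$. Since $f(A)$ commutes with $A_k$, we have $p'=p$. Moreover, for small $t\in\C$, the function $f_t=(f+t)/(1+\bar tf)$ satisfies
$$K\ge\Re\langle f_t(A)x,y\rangle=K+(1-K^2)\Re(t\,r_0)+O(|t|^2),$$
with a constant depending on $K$. Hence $r_0=\langle x,y\rangle=0$. As $K^2\pi_k\ge15$ for $k\ne0$, Lemma~\ref{lem:dual} gives
\begin{equation}\label{start}
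\tfrac12K^2+15\sum_{k\ne0}|p_k|^2\le\sum_{k\ne0}\pi_k|r_k|^2 .
\end{equation}

\noindent{\bf The test functions.} The objects below are defined for $T$, and in the same way for $S$; for $S$, the symbols $p_n,r_n$ $(n\ge1)$ stand for $p_{-n},r_{-n}$. We write $\sum_{T,S}$ for the sum of the two versions, and $(\cdot,\cdot)$ for the inner product of $L^2(\{|\zeta|=1\};H)$.

By \eqref{VV}, the function $\Theta=VV_*^{-1}$ is unitary-valued. A direct computation gives $V^*(C+VX)=1+(1-\zeta T)^{-1}X=V_*^*C_*$. Therefore
\begin{equation}\label{theta}
\Theta C_*=C+VX .
\end{equation}
In particular $\Theta$ is analytic in the unit disk, and $\Theta(0)=CC_*$. Define
\begin{align*}
b&=v_{-1}C^{-1}x,&\hat x&=\sum_{k\ge0}a_k\zeta^kVT^kx-b,\\
b_*&=v_{-1}C_*^{-1}y,&\hat y&=\sum_{k\ge0}a_k\zeta^{-k}VT^{*k}y-\Theta b_* .
\end{align*}
Since $C^{-1}x=q^{-1}C^{-1}TSx$, we have $\|b\|\lesssim q$, and likewise $\|b_*\|\lesssim q$. Put
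\begin{equation*}
U(\zeta)=\|\hat x(\zeta)\|^2,\qquad W(\zeta)=\|\hat y(\zeta)\|^2,\qquad\varrho(\zeta)=\langle\hat x(\zeta),\hat y(\zeta)\rangle ,
\end{equation*}
and denote their Fourier coefficients by $U_n,W_n,\varrho_n$. Both $U_0$ and $W_0$ are $2+O(q)$. With
$$\sigma^2=\sum_{n\le0}|\varrho_n|^2,\qquad J^2=\int(UW-|\varrho|^2),$$
the inequality $UW\le\frac12(U^2+W^2)$ integrates to
\begin{equation}\label{cs}
\sum_{n\ge1}|\varrho_n|^2+\sigma^2+J^2\le\tfrac12(U_0^2+W_0^2)+\sum_{n\ge1}\big(|U_n|^2+|W_n|^2\big).
\end{equation}
All errors will be measured by the finite quantities
\begin{align*}
\Delta_0^2&=\sum_{T,S}\Big(\sigma^2+J^2+\sum_{n\ge1}\big(|p_n|^2+Q^n|r_n|^2\big)\Big),\\
\Delta^2&=\Delta_0^2+\sum_{T,S}\sum_{n\ge1}\big(|U_n|^2+|W_n|^2+Q^n|\varrho_n|^2\big).
\end{align*}
The substitution $(T,X,x,y,\zeta)\to(T^*,-X,y,x,\bar\zeta)$ exchanges $V$ and $V_*$, $\Theta$ and $\Theta^*$, $\hat x$ and $\Theta^*\hat y$, $U$ and $W$. It conjugates $p_n,r_n,\varrho_n$ and preserves $\sigma$, $J$ and $\Delta$. Thus each estimate for $x$ has a counterpart for $y$, which we call \emph{symmetric}.

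The following three estimates are proved in the subsections below:
\begin{align}
&\sum_{T,S}U_0^2\le\tfrac12\kappa_*^2+O(q\Delta^2),\label{E1}\\
&\varrho_n=(1+c_n)r_n+O(q^{n+1}2^{-n}\Delta),\qquad-\tfrac14Q^n\le c_n\le O(Q^n)\quad(n\ge1),\label{E2}\\
&\sum_{n\ge1}|U_n|^2\le6\sum_{n\ge1}|p_n|^2+0.45\,\sigma^2+O(q\Delta^2).\label{E3}
\end{align}
By symmetry, \eqref{E1} and \eqref{E3} hold for $W$ too. They finish the proof as follows. First, \eqref{E2} and \eqref{E3} give $\Delta^2\lesssim\Delta_0^2+q\Delta^2$, whence $\Delta\lesssim\Delta_0$. Next, $|r_n|\le q^{-n}\Delta$ and $\pi_n\le1-0.9\,Q^n$, so \eqref{E2} gives
$$\pi_n|r_n|^2\le|\varrho_n|^2-0.4\,Q^n|r_n|^2+O(q2^{-n}\Delta^2).$$
Insert this in \eqref{start}, and then use \eqref{cs}, \eqref{E1} and \eqref{E3}. The result is
$$\tfrac12K^2\le\tfrac12\kappa_*^2-\tfrac1{10}\Delta_0^2+O(q\Delta_0^2).$$
For small $q$ this shows that $K\le\kappa_*$.

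\subsection{Proof of \eqref{E1}.}

We first show that the orbit of $x$ is close to that of a weighted shift. For $k\in\Z$ put $d_k=(v_kC-v_{k-1}C^{-1})T^kx$. Then $\hat x=\sum_{k\ge0}\zeta^kd_k$. Let $\hat y_i$ be the Fourier coefficients of $\hat y$; for $i\ge1$ we have $\|\hat y_{-i}\|\lesssim(Q/3)^i$. For $k\ge0$,
$$W_0d_k=\int\zeta^{-k}(W_0-W)\hat x+\int\zeta^{-k}(W\hat x-\varrho\hat y)+\sum_{n\in\Z}\varrho_n\hat y_{k-n}.$$
The first integral is $O(\Delta)$. So is the second, because
\begin{equation}\label{par}
\|W\hat x-\varrho\hat y\|^2=W(UW-|\varrho|^2).
\end{equation}
In the sum, the terms with $n\le k$ contribute $O(q^{-k}\Delta)$ by Cauchy--Schwarz. The others contribute at most $\sum_{i\ge1}O(q^{-k-i}(Q/3)^i\Delta)$. Thus $\|d_k\|\lesssim q^{-k}\Delta$.

Now \eqref{ric} gives
$$Cd_k=v_k(s_k-X)T^kx,\qquad T^*C^{-1}d_{k+1}-Cd_k=v_{k+1}\Big(T^*T-\frac{g_{k+1}}{g_k}\Big)T^kx .$$
Taking $k=0$ in the first identity, and iterating the second with $\|T^{*l}\|\le2$, we obtain
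\begin{align}
&Xx=s_0x+O(\Delta),\qquad v_0Cx=b+O(\Delta),\label{D1}\\
&T^{*l}T^kx=\frac{g_k}{g_{k-l}}\,T^{k-l}x+O(q^{-k}\Delta)\qquad(0\le l\le k).\label{D2}
\end{align}

We turn to $U_0$. By \eqref{ric}, $\|C^{-1}T^kx\|=\|C_*T^{k-1}x\|$. Expanding the squares and using $C^2+C_*^2=2$, we get
$$U_0\le\sum_{k\in\Z}\|d_k\|^2=2\sum_{k\in\Z}v_k^2s_k\|T^kx\|^2 .$$
Since $T^{-k}=q^{-k}S^k$, relations \eqref{cancel} and \eqref{kstar} show that the right side equals
$$\tfrac12\kappa_*+\mu,\qquad\mu=2\sum_{k\ge1}v_k^2s_k\big(\|T^kx\|^2-\|S^kx\|^2\big).$$
For $S$ the corresponding bound is $\frac12\kappa_*-\mu$. By \eqref{D2}, both $\|T^kx\|^2$ and $\|S^kx\|^2$ equal $g_k+O(q^{-k}\Delta)$. Hence $\mu=O(q\Delta)$, and \eqref{E1} follows.

\subsection{Proof of \eqref{E2}.}

The symmetric form of \eqref{D2} gives
\begin{equation}\label{D3}
\langle x,T^{j-n}T^{*j}y\rangle=\frac{g_j}{g_n}\,r_n+O(q^{-j}\Delta)=O(q^{-j}\Delta)\qquad(0\le n\le j).
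\end{equation}
We begin with the terms involving $b$. The analytic function
$$\Psi(\zeta)=\langle\Theta(\zeta)b_*,b\rangle$$
vanishes at $0$, since $\Psi(0)=v_{-1}^2\langle y,x\rangle$. For $n\ge0$ we therefore have
$$(b,\zeta^n\hat y)=a_nv_{-1}r_n+\sum_{j>n}a_j\langle b,V_{j-n}T^{*j}y\rangle .$$
By \eqref{D1}, for $l\ge1$ and $h\in H$,
$$\langle b,V_lh\rangle=-v_0\langle Xx,T^lh\rangle+O(\Delta\|h\|)=-v_0s_0\langle x,T^lh\rangle+O(\Delta\|h\|).$$
Together with \eqref{D3}, this yields
\begin{equation}\label{bterm}
|(b,\zeta^n\hat y)|\lesssim q^{n+1}2^{-n}\Delta\qquad(n\ge0).
\end{equation}
Symmetrically, $(\hat x,\zeta^n\Theta b_*)$ obeys the same bound, while $(b,\zeta^n\Theta b_*)=0$. By \eqref{VV}, for $n\ge1$,
$$\varrho_n=\sum_{j,k\ge0}a_ja_k\langle T^{(n-j-k)}T^kx,T^{*j}y\rangle+O(q^{n+1}2^{-n}\Delta).$$
The inner product equals $r_n$ if $j+k<n$, and $2r_n$ if $j+k=n$.

If $l=j+k-n>0$, the inner product is $O(q^{-j-k}\Delta)$. For $l\le k$ this follows from \eqref{D2} and $|r_n|\le q^{-n}\Delta$. For $l>k$, replace $T^{*k}T^kx$ by $g_kx$ using \eqref{D2}, and then apply \eqref{D3}. Now
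$$\sum_{j+k>n}|a_ja_k|\,q^{-j-k}\lesssim q^{n+1}2^{-n},\qquad\sum_{j,k\ge0}a_ja_k=1 .$$
So \eqref{E2} holds with $c_n=\sum_{j+k=n}a_ja_k$. Indeed $|c_n|\lesssim Q^n$, and $c_n\ge2a_0a_n\ge-\frac23v_0^2(Q/3)^n\ge-\frac14Q^n$.

\subsection{Proof of \eqref{E3}.}

Put $\Phi=\sum_{k\ge0}a_kT^{*k}T^k$, $\Phi_*=\sum_{k\ge0}a_kT^kT^{*k}$ and $\varphi=\sum_{k\ge0}a_kg_k=1+O(Q)$. By \eqref{D2}, the vector $e=\Phi x-\varphi x$ has norm $O(q\Delta)$. Consider the scalar functions
$$z(\zeta)=\langle\hat x(\zeta),b\rangle,\qquad z'(\zeta)=\langle\hat y(\zeta),b\rangle .$$

\noindent{\it Step 1: reduction to $z$.} For $n\ge1$,
$$U_n=\sum_{j,k\ge0}a_ja_k\langle T^{(n+j-k)}T^kx,T^jx\rangle-z_n ,$$
where $z_n$ is the $n$-th Fourier coefficient of $z$. If $k<n+j$, the inner product equals $\langle T^{n+j}x,T^jx\rangle$. If $k\ge n+j$, both of these quantities are $O(q^{-k}\Delta)$, by \eqref{D2} and $|p_n|\le\Delta$. Hence
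$$U_n=\varphi p_n+\langle T^nx,e\rangle-z_n+O((q/3)^n\Delta).$$
By \eqref{VV}, $\sum_{n\ge1}|\langle T^nx,e\rangle|^2\le\int\|Vx\|^2\|Ve\|^2$. The part of this integral where $\|Vx\|^2\le3$ is at most $6\|e\|^2$.

For the other part, note that $V(1-\zeta T)$ and $V(1-\bar\zeta T^*)=\Theta V_*(1-\bar\zeta T^*)$ have norm at most $2$. Thus $\|VT^{*k}T^kx\|\le\|Vx\|+O(k)$ at every point of the circle, and $\|Ve\|\lesssim Q(1+\|Vx\|)$. Where $\|Vx\|^2>3$, the integrand is therefore $O(Q^2(\|Vx\|^2-2)^2)$, and $\int(\|Vx\|^2-2)^2=2\sum_{n\ge1}|p_n|^2$. We conclude that
\begin{equation}\label{step1}
\Big(\sum_{n\ge1}|U_n|^2\Big)^{1/2}\le\varphi\Big(\sum_{n\ge1}|p_n|^2\Big)^{1/2}+\|z\|_{L^2}+O(q\Delta).
\end{equation}

\noindent{\it Step 2: from $z$ to $z'$.} On the set where $U\le2.2$ and $W\ge1.8$, formula \eqref{par} gives
$$|z|\le(11/9)^{1/2}|z'|+O\big(q\,(UW-|\varrho|^2)^{1/2}\big).$$
Outside this set, $|z|^2\le\|b\|^2U\lesssim q^2\big((U-U_0)^2+(W-W_0)^2\big)$, because $U_0$ and $W_0$ are close to $2$. Therefore
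\begin{equation}\label{step2}
\|z\|_{L^2}\le1.11\,\|z'\|_{L^2}+O(q\Delta).
\end{equation}

\noindent{\it Step 3: estimate of $z'$.} Put $\check x=V\Phi x-b$ and $\check y=V\Phi_*y-\Theta b_*$. Use \eqref{VV}, the relation $V_{n+j}=V_nT^j$ for $n\ge1$, and its symmetric form. Comparing term by term, we find
\begin{equation}\label{check}
(\hat y,\zeta^nb)=(\check y,\zeta^nb),\qquad\overline{\varrho_{-n}}=(\hat y,\zeta^n\hat x)=(\check y,\zeta^n\check x)\qquad(n\ge1).
\end{equation}
By \eqref{D1} and \eqref{theta}, $s_0Vx=\Theta C_*x-b/v_0+O(\Delta)$ in $L^2$. With $\gamma=1+\varphi/(s_0v_0)=2+O(Q)$, this and its symmetric form give
$$\check x=\frac\varphi{s_0}\Theta C_*x-\gamma b+E,\qquad\check y=\frac\varphi{s_0}Cy-\gamma\Theta b_*+E_*,$$
where $E$ and $E_*$ have $L^2$ norm $O(\Delta)$, and $E$ is analytic. Since $\langle Cy,b\rangle=v_{-1}\langle y,x\rangle=0$, we have $\langle\check y,b\rangle=-\gamma\Psi+\langle E_*,b\rangle$. The Fourier coefficients of $z'$ of index $\le0$ are controlled by \eqref{bterm}. So
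$$\|z'\|_{L^2}\le\gamma\|\Psi\|_{L^2}+O(q\Delta).$$

To estimate $\Psi$, consider $I=\int\langle\check y,\check x\rangle\overline\Psi$. As $\Psi$ has only positive frequencies, \eqref{check} gives $|I|\le\sigma\|\Psi\|_{L^2}$. On the other hand, the functions
$$\langle\check y,\Theta C_*x\rangle=\langle V_*\Phi_*y-b_*,C_*x\rangle\qquad\text{and}\qquad\langle Cy,-\gamma b+E\rangle$$
have no positive frequencies, so they do not contribute to $I$. Using $|\Psi|\lesssim q^2$, we obtain
$$I=\int\langle-\gamma\Theta b_*+E_*,-\gamma b+E\rangle\overline\Psi=\gamma^2\|\Psi\|_{L^2}^2+O\big(q\Delta\|\Psi\|_{L^2}+q^2\Delta^2\big).$$
It follows that $\|\Psi\|_{L^2}\le\sigma/\gamma^2+O(q\Delta)$, and $\|z'\|_{L^2}\le\sigma/\gamma+O(q\Delta)$.

By \eqref{step2}, $\|z\|_{L^2}\le0.6\,\sigma+O(q\Delta)$. Insert this in \eqref{step1} and use $(\alpha+\beta)^2\le5\alpha^2+\frac54\beta^2$. This gives \eqref{E3}.

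\section{Proof of the upper bound in Theorem \ref{thm:2} about thin annuli}

Let $R=1+\varepsilon$ with $\varepsilon$ small, and put $\delta=\varepsilon^{1/2}$. Let $X$ and $Y$ be given by Lemma~\ref{lem:ando} for $T$ and for $S$. Each of $T$ and $S$ is a contraction for an inner product of its own, given by $e^X$ and $e^Y$. We show that these two inner products are much closer to each other than to the original one, and then replace both by a single average.

\begin{lemma}\label{lem:XY}
Let $\nu=1-\sqrt{1-q}$. Then
$$\nu^2e^Y\le e^X\le\nu^{-2}e^Y,\qquad\max(\|X\|,\|Y\|)\le\sqrt{1-\nu^2}.$$
\end{lemma}

\begin{proof}
We have $A^*(1-X)^{-1}A=R^2(1+X)$ and $(1-Y)^{-1}=R^2A^*(1+Y)A$. Let $a$ be the least constant such that $1+Y\le a(1-X)^{-1}$. Then $(1-Y)^{-1}\le aR^4(1+X)$. With $c=q/\sqrt a$, this reads $1-Y\ge c^2(1+X)^{-1}$; in particular $c\le2$. Hence $1+Y\le2-c^2(1+X)^{-1}$, and
$$a\le\sup_{0<u<2}(2-u)(2-c^2/u)\le(2-c)^2 .$$
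Thus $q\le c(2-c)$, so $c\ge\nu$. Exchanging the roles of $T$ and $S$, we arrive at the two inequalities
$$1-Y\ge\nu^2(1+X)^{-1},\qquad1+Y\ge\nu^2(1-X)^{-1}.$$
Their sum gives $X^2\le1-\nu^2$. The first gives $e^Y\le(1-Y)^{-1}\le\nu^{-2}(1+X)\le\nu^{-2}e^X$. The remaining assertions follow by exchanging $T$ and $S$ again.
\end{proof}

Note that $\nu=1-O(\delta)$ and $\sqrt{1-\nu^2}=(8\varepsilon)^{1/4}+O(\delta)$. Put $N=\lceil1/\delta\rceil$, $M=2N+1$, and
$$P=\frac1M\sum_{|k|\le N}A^{*k}A^k,\qquad P_*=\frac1M\sum_{|k|\le N}A^kA^{*k}.$$
For $x\in H\otimes\C^m$ define
$$\Lambda(T,X,x)=\|x^*e^Xx\|_2^2+2\sum_{n\ge1}\|x^*e^XT^nx\|_2^2 .$$
The following two estimates are proved in the subsections below:
\begin{align}
&\|P\|\le1+(8\varepsilon)^{1/4}+O(\delta),\label{F1}\\
&\Lambda(T,X,x)\le\big(1+O(\varepsilon^{1/3})\big)\Big(\|x^*Px\|_2^2+4\sum_{n\ge1}\pi_n\|x^*PT^nx\|_2^2\Big).\label{F2}
\end{align}
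They also apply to $(S,Y)$ with the same $P$, and to $(T^*,-X)$ and $(S^*,-Y)$ with $P_*$ in place of $P$.

Let $\sup\|F\|\le1$ and $K=\|P_*^{-1/2}F(A)P^{-1/2}\|>0$. Singular vectors of this operator provide nonzero $x,y$ as in Lemma~\ref{lem:dual}. By \eqref{ric} and elementary inequalities on $[-1,1]$,
\begin{equation}\label{margin}
T^*e^XT\le1+X\le e^X-\tfrac13X^2 .
\end{equation}
So $T_0=e^{X/2}Te^{-X/2}$ is a contraction, with spectral radius less than $1$. The same is true of the map $\tau\xi=T_0\xi T_0^*$ on Hilbert--Schmidt operators. Hence the operator $1+\sum_{n\ge1}(\tau^n+\tau^{*n})$ is positive. Apply the Cauchy--Schwarz inequality for its quadratic form to
$$\xi=e^{X/2}xx^*e^{X/2}\qquad\text{and}\qquad e^{-X/2}yy^*e^{-X/2}.$$
All terms are nonnegative, and we get
$$\sum_{n\ge0}\|y^*T^nx\|_2^2\le\Lambda(T,X,x)^{1/2}\,\Lambda(T^*,-X,y)^{1/2}.$$
Add the same inequality for $S$, and use \eqref{F2}, $\pi_0=\frac12$ and Lemma~\ref{lem:dual}:
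$$\|r\|_\pi^2\le\big(4+O(\varepsilon^{1/3})\big)\|p\|_\pi\|p'\|_\pi\le\big(4+O(\varepsilon^{1/3})\big)K^{-2}\|r\|_\pi^2 .$$
Thus $K\le2+O(\varepsilon^{1/3})$. By \eqref{F1},
$$\|F(A)\|\le K\|P\|^{1/2}\|P_*\|^{1/2}\le2+2(8\varepsilon)^{1/4}+O(\varepsilon^{1/3}),$$
which is the upper bound in Theorem~\ref{thm:2}.

\subsection{Proof of \eqref{F1}.}

Write $G=e^X$ and $D_k=G-T^{*k}GT^k$. By \eqref{margin},
$$0\le D_k\le D_M\quad(0\le k\le M),\qquad\sum_{k=0}^{M-1}\|XT^kh\|^2\le3\langle D_Mh,h\rangle .$$
The analogue of \eqref{margin} for $S$ gives $A^*e^YA\ge R^{-2}e^Y$. With Lemma~\ref{lem:XY} this yields $T^{*M}GT^M\ge\nu^4R^{-4M}G$, so $\|D_M\|\lesssim\delta$. Also $\|A^k\|\lesssim1$ for $|k|\le M$.

Call an operator $B$ \emph{small} if $\|Bh\|^2\lesssim\delta\langle D_Mh,h\rangle$ for all $h$. A small operator has norm $O(\delta)$, and it remains small after left multiplication by an operator of norm $O(1)$. Each $D_k$ with $k\le M$ is small, since $D_k^2\le\|D_M\|D_M$. The operator $M^{-1}\sum_{k=0}^{M-1}A^{*k}(1-G)A^k$ is small as well, by $\|(1-G)h\|\le2\|Xh\|$ and Cauchy--Schwarz. Hence
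$$A^{*N}PA^N=\frac1M\sum_{k=0}^{M-1}A^{*k}A^k=c_1G+\text{small}=c_1T^{*N}GT^N+\text{small},$$
where $c_1=M^{-1}\sum_{k=0}^{M-1}R^{2k}$. Multiply on the left by $R^{-N}(A^*)^{-N}$. We obtain
\begin{equation}\label{Z}
P=cG+Z,\qquad c=R^{-2N}c_1=1+O(\delta),\qquad ZT^N\text{ is small}.
\end{equation}
In particular $\|Z\|\lesssim\delta$. Now \eqref{F1} follows from the bound for $\|X\|$ in Lemma~\ref{lem:XY}.

\subsection{Proof of \eqref{F2}.}

Write $\Lambda=\Lambda(T,X,x)=\|\xi\|_2^2+2\sum_{n\ge1}\langle\tau^n\xi,\xi\rangle$, with $\xi$ and $\tau$ as above, and put $Z_0=G^{-1/2}ZG^{-1/2}$. We have to control the errors
$$E_n=\|x^*ZT^nx\|_2^2=\tr\big(\xi Z_0(\tau^n\xi)Z_0\big).$$
Let $h_n=(1-\tau^*\tau)^{1/2}\tau^n\xi$. As $\langle\tau^n\xi,\xi\rangle\ge0$, on the unit circle we have
$$\Big\|\sum_{n\ge0}\zeta^nh_n\Big\|_2^2=\|\xi\|_2^2+2\Re\sum_{n\ge1}\zeta^n\langle\tau^n\xi,\xi\rangle\le\Lambda .$$
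Put $u_L=\sum_{n=0}^{L-1}\tau^n\xi$ and $u=\sum_{n\ge0}\tau^n\xi$. Parseval's identity, and the logarithmic bound for partial sums of the Fourier series of a bounded function, give respectively
\begin{align*}
\|u_L\|_2^2&=\sum_{k\ge0}\|h_k+\dots+h_{k+L-1}\|_2^2\le L\Lambda,\\
\|u\|_2^2-\|\tau^Mu\|_2^2&=\sum_{k=0}^{M-1}\Big\|\sum_{n\ge k}h_n\Big\|_2^2\lesssim M(\log M)^2\Lambda .
\end{align*}
By \eqref{Z} and $\|\tau^Mu\|_2\le\|T_0^Mu\|_2$,
$$\|Z_0T_0^Nu\|_2^2\lesssim\delta\big(\|u\|_2^2-\|T_0^Mu\|_2^2\big)\lesssim(\log M)^2\Lambda .$$
Since $\|\xi\|_2^2\le\Lambda$ and $\|Z_0\|\lesssim\delta$, we deduce
\begin{align}
\sum_{n<L}E_n&=\tr(\xi Z_0u_LZ_0)\lesssim\varepsilon\sqrt L\,\Lambda,\label{low}\\
\sum_{n\ge N}E_n&=\tr(\xi Z_0T_0^NuT_0^{*N}Z_0)\lesssim\delta\log(1/\varepsilon)\,\Lambda .\label{high}
\end{align}

Let $\theta_n=\varepsilon^{1/3}+\tanh(2n\log R)$ for $n\ge0$. Then $1+\theta_n\le2\pi_n(1+\varepsilon^{1/3})$, and
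$$c^2\|x^*GT^nx\|_2^2\le(1+\theta_n)\|x^*PT^nx\|_2^2+(1+\theta_n^{-1})E_n .$$
It remains to show that $\sum_nE_n/\theta_n\lesssim\varepsilon^{1/3}\Lambda$, since this term can then be absorbed in the left side of \eqref{F2}. By \eqref{low}, the indices $n<\varepsilon^{-2/3}$ contribute $O(\varepsilon^{1/3}\Lambda)$. For $n<1/\varepsilon$ in the range $2^j\varepsilon^{-2/3}\le n<2^{j+1}\varepsilon^{-2/3}$ we have $\theta_n\gtrsim2^j\varepsilon^{1/3}$, so this range contributes $O(2^{-j/2}\varepsilon^{1/3}\Lambda)$. For $n\ge1/\varepsilon$ we have $\theta_n\gtrsim1$, and \eqref{high} applies. This proves \eqref{F2}.

\section{The constants are optimal (Proof of Theorem \ref{thm:3})}

The inequality $\Kcb\le4$ was proved in Section 2. We now prove $K(R)\ge\kappa(R)$, using strict operators only.

Take admissible sequences vanishing for $k\ge l$, and let $n\ge2l+1$. For $0\le k\le l$, redefine $s_{n-k}=-s_k$ and $t_{n-k}=-t_k$. The inequality in \eqref{adm} is preserved by this reflection, so it holds for $0\le k<n$. As $s_0=t_0$ and $s_n=t_n$, we can extend $s$ to $\Z/2n\Z$ by $s_{-k}=t_k$ for $0\le k\le n$. Put
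$$\beta_k=(1+s_k)(1-s_{k+1}),\qquad\beta_{-k-1}=Q/\beta_k\qquad(0\le k<n).$$
By \eqref{adm}, $\beta_k\le(1+s_k)(1-s_{k+1})$ for all $k\in\Z/2n\Z$, with strict inequality for $k=-l-1$.

On $\ell^2(\Z/2n\Z)$ define $Te_k=\sqrt{\beta_k}\,e_{k+1}$ and $A=RT$. For every vector $h$,
$$2|\langle Th,h\rangle|\le\sum_k\big((1+s_k)|h_k|^2+(1-s_{k+1})|h_{k+1}|^2\big)=2\|h\|^2 .$$
Equality would force $h_{-l}=0$, and then successively $h_k=0$ for all $k$. Hence $w(T)<1$. The reflection $e_k\mapsto e_{-k}$ transforms $T$ into $S=qT^{-1}$, so $w(S)<1$ too. Since this reflection fixes $e_0$ and $e_n$,
$$(T^n+S^n)e_0=2\sqrt{\beta_0\cdots\beta_{n-1}}\;e_n=2(1+s_0)\prod_{k=1}^l(1-s_k^2)\;e_n .$$
The operator on the left is $f(A)$, where $f(z)=R^{-n}(z^n+z^{-n})$, and $\max_{\mathcal A_R}|f|=1+q^n$. Letting $n\to\infty$ gives $K(R)\ge\kappa(R)$.

\subsection{Proof of $\kappa(R)\ge2+2(1-R^{-4})^{1/4}$.}

The following lemma was also used in Sections 2 and 3.

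\begin{lemma}\label{lem:trunc}
The function $\kappa$ is continuous on $(1,\infty)$. If two sequences in $(-1,1)$, not necessarily finitely supported, satisfy \eqref{adm}, $s_k\to0$ and $t_k\to t_\infty:=\sqrt{1-Q}$, then
$$2(1+s_0)\prod_{k\ge1}(1-s_k^2)\le\kappa(R).$$
\end{lemma}

\begin{proof}
Let $0<\lambda<1$. By concavity of the logarithm, the sequences $\lambda s$, $\lambda t$ satisfy \eqref{adm} with $Q^\lambda$ in place of $Q=R^{-4}$. For admissible sequences this gives $\lambda\kappa(R)\le\kappa(R^\lambda)\le\kappa(R)$, whence the continuity.

For the second assertion, choose $n\ge1$ so large that $0\le\lambda t_n<t_\infty$ and $1-\lambda s_n\le Q^{\lambda-1}$. Put $s'_k=\lambda s_k$ for $k<n$, and $s'_k=0$ for $k\ge n$. Put $t'_k=\lambda t_k$ for $k\le n$, and
$$t'_{k+1}=\max\Big(0,\frac Q{1-t'_k}-1\Big)\qquad(k\ge n).$$
These sequences satisfy \eqref{adm}. Since $t-\big(\frac Q{1-t}-1\big)=\frac{t_\infty^2-t^2}{1-t}$, the sequence $t'$ reaches $0$ in finitely many steps. So $(s',t')$ is admissible, and $\kappa(R)\ge2(1+\lambda s_0)\prod_{k\ge1}(1-s_k^2)$. Now let $\lambda\to1$.
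\end{proof}

Apply the lemma with $s_0=t_0=(1-Q)^{1/4}$, and $s_k=0$, $t_k=t_\infty$ for $k\ge1$. These sequences satisfy \eqref{adm} with equality, and they give the announced bound.

\subsection{Proof of the lower bound for $\kappa(1{+}\varepsilon)$.}

Define $\alpha>0$ by $\cosh\alpha=R=1+\varepsilon$, and let $L=\lceil\alpha^{-1}\log(1/\varepsilon)\rceil$. Put
$$t_k=-s_k=\tanh\alpha\,\tanh((L-k)\alpha)\quad(1\le k\le L),\qquad s_k=t_k=0\quad(k>L).$$
The addition formula for $\cosh$ gives $(1-t_k)(1+t_{k+1})=1/\cosh^2\alpha=q$ for $1\le k<L$. Hence \eqref{adm} holds for every $k\ge1$. It holds for $k=0$ if we choose $s_0=t_0>0$ with $(1-s_0^2)(1+t_1)^2=Q$.

Since $t_1=\sqrt{2\varepsilon}+O(\varepsilon)$, we have $s_0=(8\varepsilon)^{1/4}+O(\varepsilon^{1/2})$. Finally, $1-s_k^2\ge1-\tanh^2\alpha=q$ for $k\ge1$. Therefore
$$\kappa(1{+}\varepsilon)\ge2(1+s_0)\,q^L\ge2+2(8\varepsilon)^{1/4}-O\big(\varepsilon^{1/2}\log\tfrac1\varepsilon\big).$$
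This completes the proof of Theorem~\ref{thm:3}, and with it the proofs of Theorems~\ref{thm:1} and~\ref{thm:2}.

\end{document}
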